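\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\La}{\Lambda}
\newcommand{\vk}{\varkappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\tw}{\mathsf t}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\conj}{conj}

\title[Winding numbers and the real Mordell--Weil group]
{Winding numbers of real lines and the real Mordell--Weil group of rational elliptic surfaces}
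\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finashin and Kharlamov determined the image and the kernel of the real Mordell--Weil group of a rational elliptic surface $X$ in the mapping class group of $X_\R$. We give a short proof of their theorem. Up to an element of order two, the mapping class of a translation is determined by winding numbers, and for a real line these are intersection indices with a closed chain of totally real surfaces. The theorem then reduces to the fact that the lattice $D_{2p}$ has determinant $4$. The action in $H_1(X_\R)$ and the count of positive tritangents by type follow as well.
\end{abstract}

\maketitle

\begin{flushright}\small
L'alg\`ebre n'est qu'une g\'eom\'etrie \'ecrite,\\
la g\'eom\'etrie n'est qu'une alg\`ebre figur\'ee.\\[2pt]
Sophie Germain
\end{flushright}

\section{Introduction}

Following \cite{FK}, we call the holomorphic sections of a rational elliptic surface $f:X\to\PP^1$ {\it lines}, and keep the word {\it section} for smooth sections of $f_\R:X_\R\to\PP^1_\R$. The remaining conventions are collected in Section \ref{conventions}.

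\subsection{Prologue}
The real lines of $X$ form a root lattice, which acts on $X_\R$ by fiberwise translations. Finashin and Kharlamov \cite{FK} found which mapping classes arise from this action. Their proof, the only one we know, passes to a del Pezzo surface of degree $1$ and deforms its branch sextic to one of several models. It reads a root basis off each model, locates the corresponding tritangents by arithmetic modulo $2$, and converts them into words in generators of a mapping class group.

Here we work on the given surface and use no deformations, models or tritangents. We put coordinates on the group of mapping classes of translations and compute the integer coordinates of all real lines at once, by a single intersection formula.

\subsection{On the Mordell--Weil side}
The standing hypothesis is the same as in \cite{FK}.

\smallskip
{\bf Assumption A.} {\it The surface $X$ is a nonsingular, relatively minimal, real rational elliptic surface with a real line, and all its fibers are reduced and irreducible.}
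\smallskip

Let $\MW_\R$ be the real Mordell--Weil group of $X$. Let $\Mod^s(X_\R)$ be the subgroup of the mapping class group of $X_\R$ represented by diffeomorphisms that preserve every fiber and translate each nonsingular one. Restriction to $X_\R$ defines a homomorphism $\Phi:\MW_\R\to\Mod^s(X_\R)$. Our goal is the following result, \cite[Theorem 1.3.3]{FK}, to which we have added the cokernels found in \cite[Section 6.2]{FK}.

\begin{theorem}\label{main}
Under Assumption A, the group $\Mod^s(X_\R)$ and the image, kernel and cokernel of $\Phi$ are those listed in Tab.~\ref{table}.
\end{theorem}

\begin{table}[h]
\caption{The homomorphism $\Phi$ (in the next to last column, $0\le q<4$)}\label{table}
\resizebox{\textwidth}{!}{$
\begin{array}{c|c|c|c|c|c|c|c|c}
\hline
X_\R&\K\#4\T^2&\K\#3\T^2&\K\#2\T^2&\K\#\T^2&\K\#\T^2\sqcup\Sp^2&\K\sqcup\K&\K\sqcup q\Sp^2&\K\sqcup4\Sp^2\\
\MW_\R=\La&E_8&E_7&D_6&D_4\oplus A_1&D_4&D_4&(4-q)A_1&0\\
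\hline
\Mod^s(X_\R)&\Z^8\oplus\Z/2&\Z^6\oplus\Z/2&\Z^4\oplus\Z/2&\Z^2\oplus\Z/2&\Z^2\oplus\Z/2&(\Z/2)^2&\Z/2&\Z/2\\
\im\Phi&\Z^8&\Z^6\oplus\Z/2&\Z^4\oplus\Z/2&\Z^2\oplus\Z/2&\Z\oplus\Z/2&(\Z/2)^2&\Z/2&0\\
\Ker\Phi&0&\Z&\Z^2&\Z^3&\Z^3&\Z^4&\Z^{4-q}&0\\
\Coker\Phi&\Z/2&0&0&0&\Z&0&0&\Z/2\\
\hline
\end{array}$}
\end{table}

The first two rows are the previously known classification, which is the starting point both here and in \cite{FK}.

The substantial case is $X_\R=\K\#p\T^2\sqcup q\Sp^2$ with $p\ge1$. Then $\PP^1_\R$ splits into $2p$ arcs, lying alternately under the handles and between them, and a section has a {\it winding number} $w_j$ over each arc. The resulting homomorphism $w:\Mod^s(X_\R)\to\Z^{2p}$ has kernel of order $2$ and image of index $2$. The key statement is the following.

\begin{theorem}\label{key}
If $X_\R=\K\#p\T^2\sqcup q\Sp^2$ with $p\ge1$, there are classes $z_1,\dots,z_{2p}\in\La$ such that
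\[
w_j(\Phi(v))=v\cdot z_j\qquad\text{for all }v\in\La .
\]
If $q=0$, they form a basis of a sublattice $D_{2p}$. If $p=q=1$, then $z_1$ is a root and $z_2=0$.
\end{theorem}

The same coordinates give \cite[Theorems 1.3.1 and 1.3.4]{FK}. For $X_\R=\K\#p\T^2\sqcup q\Sp^2$, the group $H_1(X_\R)$ has a basis formed by a connected fiber $F_\R$ (of order $2$), a fixed real line $L_\R$, and two circles $b_i,o_i$ on each handle, specified in Section \ref{H1}.

\begin{theorem}\label{action}
Let $X_\R=\K\#p\T^2\sqcup q\Sp^2$ and $g\in\MW_\R$. Then
$g_*L_\R=L_\R+\kappa F_\R+\sum_i(m_ib_i+\vk_io_i)$ with $\kappa\in\Z/2$, $m_i\in\Z$, $\vk_i\in\{0,1\}$, and
\[
g_*F_\R=F_\R,\quad g_*b_i=(-1)^{\vk_i}b_i+\vk_iF_\R,\quad
g_*o_i=(-1)^{\vk_i}o_i-2m_ib_i+m_iF_\R .
\]
Real lines realize infinitely many classes in $H_1(X_\R)$ if $p\ge1$. They realize four classes in $\K\sqcup\K$, two in $\K\sqcup q\Sp^2$ with $q<4$, and one in $\K\sqcup4\Sp^2$.
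\end{theorem}

\subsection{On the del Pezzo side}
Contracting a real line of $X$ gives a del Pezzo surface, which doubly covers a quadratic cone with branching at the vertex and along a sextic. The two real lines given by a pair of opposite roots of $\La$ project to one hyperplane section, called a {\it positive tritangent}. Let $\tau$ be the number of ovals of the sextic that it touches an odd number of times, counting multiplicities. The tritangent has type $T_0^*$ if $\tau=0$ and it touches an oval at two points separated by the generatrix through the third tangency point. Otherwise it has type $T_\tau$. Theorem \ref{key} also yields the count of \cite[Theorem 1.2.1]{FK}.

\begin{theorem}\label{tritangents}
If $X_\R=\K\#p\T^2$, there are $4$ positive tritangents of type $T_0$, $p$ of type $T_0^*$, and $8\binom p\tau$ of type $T_\tau$ for $\tau=1,2,3$. If $X_\R=\K\#\T^2\sqcup\Sp^2$, there are $3$ of type $T_0$, one of type $T_0^*$, $8$ of type $T_1$, and no others. For $\K\sqcup\K$ and $\K\sqcup q\Sp^2$ there are $12$ and $4-q$ respectively, all of type $T_0$.
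\end{theorem}

\subsection{The context}
Several ingredients come from \cite{FK}, although none of its results is assumed. Our odd-numbered cycles are its oval-cycles, and the even-numbered ones play the role of its bridges between consecutive ovals (see also \cite{TwoKinds}). The local sign computations, the curves $a_i,b_i,c_i$, and the sections $d_i$ have counterparts in \cite[Sections 2.4, 2.8, 5.3, 5.6]{FK}. That paper also uses the fact that disjoint real lines are not isotopic. What we add is the construction of the whole chain on an arbitrary $X$, the formula of Theorem \ref{key}, and the index argument based on it.

Translations attached to spheres over arcs between nodal fibers were studied by Farb and Looijenga \cite{FL} in the smooth complex setting. Our angle function is the real Betti coordinate, as in \cite[Section 7]{CZ}. The description of $X_\R$ and of its twin by real singular fibers is standard; see \cite{AM,Sa}.

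\subsection{Plan of the paper}
Section \ref{prelim} recalls standard facts. We compute $\Mod^s(X_\R)$ in Section \ref{mod}, prove Theorem \ref{key} in Section \ref{chain}, and deduce Theorem \ref{main} in Section \ref{proof}. Section \ref{applications}, which is not needed for Theorem \ref{main}, treats the two applications.

\subsection{Notation and conventions}\label{conventions}
We write $\K$, $\T^2$, $\Sp^2$ for the Klein bottle, the torus and the sphere, $\conj$ for the real structure, $F$ for the class of a complex fiber, and $\tw_c$ for the Dehn twist about a curve $c$. Root lattices are negative definite, $D_2=2A_1$, and determinants are taken in absolute value. Assumption A is always in force.

We orient $\PP^1_\R$ and take a real line $L$ as zero. The smooth loci of the fibers then form a family of groups acting on $X$. Sections avoid the singular points of the fibers, so they form a group $\Sec$, and each $s\in\Sec$ defines a translation $T_s:X_\R\to X_\R$. A diffeomorphism that translates the nonsingular fibers equals $T_s$, where $s$ is the image of $L_\R$. Thus $s\mapsto T_s$ maps $\Sec$ onto $\Mod^s(X_\R)$, and homotopic sections have the same image.

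\section{Preliminaries}\label{prelim}

\subsection{The lattice of real lines}
The first statement below can be found in \cite{SS}. The second is the classification of real del Pezzo surfaces of degree $1$, blown up at the anticanonical base point; see \cite[17.3]{DIK} and \cite[Theorem 2.3.1 and Table 1]{TwoKinds}.

\begin{theorem}\label{known}
$(1)$ The map $L'\mapsto[L']-[L]$ is an isomorphism from the group of lines onto $F^\perp/\Z F\cong E_8$. It identifies $\MW_\R$ with $\La=\Ker(1+\conj_*)\subset E_8$.

$(2)$ The pair $(X_\R,\La)$ is one of those in the first two rows of Tab.~\ref{table}.\qed
\end{theorem}

Let $L_v$ be the line corresponding to $v$. Since lines have square $-1$,
\begin{equation}\label{height}
L_v\cdot L=-1-\tfrac12v^2 .
\end{equation}

\subsection{Real fibers}\label{fibers}
As its fibers are irreducible, $X$ coincides with its Weierstrass model
\[
y^2=P_t(x)=x^3+a(t)x+b(t).
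\]
Put $\omega=dx/2y$ and $\Omega=dt\wedge\omega$. The form $\Omega$ is holomorphic and nowhere zero over the affine $t$-line, and $\omega$ orients the real fibers. The change $(t,x,y)\mapsto(-1/t,x/t^2,y/t^3)$ multiplies $\omega$ by $t$. Hence {\it the orientation of the real fibers is reversed after a full turn around $\PP^1_\R$}. When working over an arc, we choose $t$ finite and increasing on it.

The real smooth points of a fiber form one of the following groups:
\begin{itemize}
\item $S^1\times\Z/2$, if $P_t$ has real roots $e_1<e_2<e_3$;
\item $\R^*$, if $e_1<e_2=e_3$ (a node with real branches, or {\it cross});
\item $\R$, if the fiber has a cusp;
\item $S^1$, if $e_1=e_2<e_3$ (a {\it solitary node}) or two roots are not real.
\end{itemize}
We also write $e_k$ for the point $(e_k,0)$. In the first case these points have order two, and only $e_3$ lies in the identity component.

If the discriminant of $P_t$ is everywhere positive, then $X_\R=\K\sqcup\K$. Suppose it is not. The discriminant changes sign at a node and is negative on both sides of a cusp. So the two-component nonsingular fibers lie over the interiors of finitely many disjoint closed arcs. We call such an arc a {\it handle arc} if both ends carry crosses, a {\it spherical arc} if both carry solitary nodes, and a {\it zigzag} otherwise.

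Let $X'_\R\subset X$ be the {\it twin} real locus, the fixed set of $(t,x,y)\mapsto(\bar t,\bar x,-\bar y)$. A smooth point $\xi$ of a fiber of $X_\R$ belongs to $X'_\R$ if and only if $2\xi=0$.

\begin{lemma}\label{shape}
Let $X_\R\ne\K\sqcup\K$. Then $X_\R$ consists of a component $M\supset L_\R$ and one sphere over each spherical arc. The part of $M$ between two connected nonsingular fibers is connected and orientable, and its genus is the number of handle arcs between them. The same holds for $X'_\R$ with handle arcs and spherical arcs interchanged.
\end{lemma}

\begin{proof}
The non-identity components sweep out a sphere over a spherical arc. Over the other arcs they are attached to the identity components through a cross. An orientation is given by $\Omega$. A cross contributes $-1$ to the Euler characteristic, a solitary node $+1$, and any other fiber $0$; this gives the genus. Finally, $(x,y)\mapsto(-x,iy)$ identifies $X'_\R$ with the real locus of $y^2=x^3+ax-b$, for which the order of the roots is reversed.
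\end{proof}

Thus $X_\R=\K\#p\T^2\sqcup q\Sp^2$, where $p$ counts handle arcs and $q$ spherical arcs.

\subsection{The model near a cross}\label{tate}
We use the Tate uniformization (see \cite[Chapter V]{Si} and \cite[V.9--10]{BHPV}). Near a cross there is a real local parameter $\rho$ on the base such that the smooth loci of the fibers are $\C^*/\rho^\Z$, or $\C^*$ for $\rho=0$. In the coordinate $\zeta\in\C^*$, the real structure is $\zeta\mapsto\bar\zeta$, because the branches of the node are real. The functions $\zeta$ and $\zeta'=\rho/\zeta$ are local coordinates on $X$ centered at the node. Over real $\rho$, the form $\Omega$ is a nonzero real multiple of $d\rho\wedge d\zeta/\zeta=d\zeta'\wedge d\zeta$.

For $\rho\ge0$ the two components of the real group are distinguished by the sign of $\zeta$. So over a closed handle arc or zigzag, a section lies either always or never in the identity component. Over a zigzag or a spherical arc it always does, since it avoids the solitary nodes.

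\section{The group $\Mod^s(X_\R)$}\label{mod}

\subsection{The angle function}\label{angle}
Let $X^0\subset X_\R$ be the union of the identity components of the fibers. Let $\varpi(t)\in(0,\infty]$ be the $\omega$-length of the identity component over $t$. It is infinite exactly at the crosses and cusps. It is smooth where finite, since there $X^0$ is a circle bundle. It tends to $\infty$ at crosses and cusps, since arbitrarily long segments of $\R$ persist in nearby fibers. Therefore
\[
\theta(\xi)=\frac1{\varpi(t)}\int_0^\xi\omega\ \in\R/\Z
\]
is continuous on $X^0$ over any arc along which the fibers are continuously oriented. It is additive on each fiber, vanishes on the fibers with a cross or a cusp, and identifies every other fiber of $X^0$ with $\R/\Z$. The formula also shows:
\begin{itemize}
\item[$(*)$] if a section $h$ of $X^0$ is nonzero in a fiber with a cross or a cusp, then $\theta\circ h$ has an isolated zero there and does not change sign.
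\end{itemize}

A {\it twist} is a section of $X^0$ that vanishes outside a short arc with nonsingular fibers and makes one positive turn over that arc. Translation by a twist is a product of Dehn twists, one about each component of a fiber over the arc.

\begin{lemma}\label{twists}
If $X_\R\ne\K\sqcup\K$, every section of $X^0$ is homotopic to an integer combination of twists, each placed in a handle arc or at a connected fiber.
\end{lemma}

\begin{proof}
The fibers of $X^0$ at crosses and cusps are contractible, so we can make the section vanish near them. If there are none, we make it vanish near some other fiber. Over each complementary arc, $\theta$ trivializes $X^0$, so there the section is homotopic to a multiple of a twist placed at any nonsingular fiber. Such an arc either is the interior of a handle arc or carries a connected nonsingular fiber.
\end{proof}

\subsection{Surfaces with handles}\label{coordinates}
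Let $p\ge1$. Divide $\PP^1_\R$ into consecutive closed arcs $I_1,\dots,I_{2p}$, where the $I_{2i-1}$ are the handle arcs. We call the $I_{2i}$ {\it gaps}; they may contain zigzags, cusps and spherical arcs. Orient the fibers continuously along $I_1,\dots,I_{2p}$ in this order, and choose the sign of $\omega$ on each arc accordingly. The orientations disagree only where $I_{2p}$ ends and $I_1$ begins.

For $s\in\Sec$, let $\vk_i(s)\in\Z/2$ be $0$ if $s$ lies in $X^0$ over $I_{2i-1}$, and $1$ otherwise. By Section \ref{tate}, $s$ is a section of $X^0$ if and only if $\vk(s)=0$. In particular $\theta(2s)$ is always defined, and it vanishes at the ends of each $I_j$. Writing $\deg_{I}$ for the degree of a closed path $I\to\R/\Z$, we define the {\it winding numbers}
\[
w_j(s)=\tfrac12\deg_{I_j}\theta(2s)\quad(j\text{ odd}),\qquad
w_j(s)=\deg_{I_j}\theta(2s)\quad(j\text{ even}).
\]
All $\vk_i$ and $w_j$ are additive and homotopy invariant.

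\begin{proposition}\label{group}
The map $(\vk,w)$ induces an isomorphism of $\Mod^s(X_\R)$ onto
\[
G=\{(\vk,w)\in(\Z/2)^p\times\Z^{2p}\ :\ w_{2i}\equiv\vk_i+\vk_{i+1}\bmod2\ \text{ for all }i\},
\]
where $\vk_{p+1}=\vk_1$.
\end{proposition}

\begin{proof}
The root $e_1$ is simple over the whole of $I_{2i-1}$, so it defines a section of order two over a slightly larger arc. Just outside $I_{2i-1}$ the fibers are connected. Bring the section to zero there by half a turn on each side, and extend it by zero. The resulting section $d_i$ has $\vk_k(d_i)=1$ only for $k=i$. Each half-turn contributes $\pm1$ to the winding number of its gap, and nothing else contributes to $w(d_i)$. Thus $(\vk,w)(d_i)\in G$.

Every section has the form
\begin{equation}\label{split}
s=s^0+\textstyle\sum_i\vk_id_i,\qquad \vk_i\in\{0,1\},
\end{equation}
where $s^0$ is a section of $X^0$. The number $w_j(s^0)$ equals $\deg_{I_j}\theta(s^0)$ for odd $j$ and twice this degree for even $j$, and twists realize arbitrary degrees. Hence $(\vk,w)$ maps $\Sec$ onto $G$. It remains to show that $T_s$ is isotopic to the identity if and only if $\vk(s)=0$ and $w(s)=0$.

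Choose a nonsingular fiber $a_i\cup b_i$ over $I_{2i-1}$, with $a_i\subset X^0$, and a connected nonsingular fiber $c_i$ over $I_{2i}$. If $\vk_i(s)=1$, then $T_s$ interchanges $a_i$ and $b_i$. Since $L_\R$ meets $a_i$ once and misses $b_i$, the map $T_s$ acts nontrivially in homology.

Now let $\vk(s)=0$. By Lemma \ref{shape}, any two connected nonsingular fibers over one gap cobound an annulus. So Lemma \ref{twists} shows that $T_s$ is isotopic to
\begin{equation}\label{multitwist}
\prod_{i=1}^p(\tw_{a_i}\tw_{b_i})^{w_{2i-1}(s)}\,\tw_{c_i}^{\,w_{2i}(s)/2}.
\end{equation}
The curves $a_i,b_i,c_i$ cut $M$ into pairs of pants. Their $6p$ lifts to the orientation cover of $M$ are therefore disjoint, essential and pairwise non-isotopic. Dehn twists about such curves freely generate an abelian group \cite[Lemma 3.17]{FM}. The orientation preserving lift of \eqref{multitwist} is a product of these twists with the same exponents up to sign. Hence \eqref{multitwist} is isotopic to the identity exactly when $w(s)=0$.
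\end{proof}

We identify $\Mod^s(X_\R)$ with $G$. The congruences defining $G$ can be solved for $\vk$ if and only if $\sum_iw_{2i}$ is even, and then they have two solutions. This gives an exact sequence
\begin{equation}\label{sequence}
0\to\{0,\delta\}\to G\xrightarrow{\ w\ }W\to0,\qquad
W=\{w\in\Z^{2p}:\textstyle\sum_iw_{2i}\text{ is even}\},
\end{equation}
where $\delta$ has $w=0$ and $\vk=(1,\dots,1)$. As $W$ is free, $\Mod^s(X_\R)\cong\Z^{2p}\oplus\Z/2$.

\subsection{Surfaces without handles}

\begin{proposition}\label{nohandles}
We have $\Mod^s(\K\sqcup q\Sp^2)=\Z/2$ and $\Mod^s(\K\sqcup\K)=(\Z/2)^2$. In both cases distinct elements send $L_\R$ to distinct homology classes.
\end{proposition}

\begin{proof}
In the first case all sections lie in $X^0$. By Lemmas \ref{shape} and \ref{twists}, the group is generated by the Dehn twist $\tw_c$ about a connected fiber. Moving $c$ once around $M$ reverses the orientation of its neighborhood, so $\tw_c=\tw_c^{-1}$. Moreover, $\tw_c$ adds the nonzero class $[c]$ to $[L_\R]$.

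In the second case every section lies in $X^0$ or in $e_1+X^0$, where $e_1$ is now a global section of order two. A section of the circle bundle $X^0$ is homotopic to a multiple of a twist $s$, and sliding $s$ around the base turns it into $-s$. So every section is homotopic to one of $0$, $s$, $e_1$, $e_1+s$. These four have distinct homology classes.
\end{proof}

\section{Proof of Theorem \ref{key}}\label{chain}

\subsection{A closed chain of surfaces}
We construct a closed surface $Z_j\subset X$ over each arc $I_j$.

For odd $j$, let $Z_j$ be the sphere of $X'_\R$ over $I_j$. Near an end of $I_j$ we have $\rho>0$, and the fiber of $X'_\R$ consists of the circles $|\zeta|=1$ and $|\zeta|^2=\rho$. The second one misses $L$ and belongs to the sphere. So near the node $Z_j$ is the plane $\zeta'=\bar\zeta$.

For even $j$, we close up $X'_\R$ by a quarter-turn at each end of the gap. Choose two short end intervals of the open gap, over which the fibers are connected and nonsingular. Let $r$ be a section of $X^0$ over the open gap that vanishes outside these intervals, has $\theta(r)\in[0,\frac14]$, and has $\theta(r)=\frac14$ near the ends. Let $Z_j$ be the closure of the translate $r+X'_\R$, taken over the open gap.

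Near an end of the gap we have $\rho<0$. The fiber of $X_\R$ is $\R_{>0}/\rho^{2\Z}$, so $r=|\rho|^{\pm1/2}$, while the fiber of $X'_\R$ is the circle $|\zeta|=1$. For either sign, the translate is the circle $|\zeta|^2=-\rho$. So near the node $Z_j$ is the plane $\zeta'=-\bar\zeta$. Thus $Z_j$ is smooth and closed. By Lemma \ref{shape} it is connected, and its genus is the number of spherical arcs in the gap.

The form $i\Omega$ restricts to a real area form on every $Z_j$. Indeed, this holds on $X'_\R$ and on the two planes, and translation by $r$ preserves $dt\wedge\omega$ over the gap. We orient $Z_j$ by $i\Omega$. Conjugation preserves $Z_j$ and reverses this orientation, and $Z_j$ misses a fiber. Hence $Z_j$ defines a class $z_j\in\La$.

\subsection{Intersections within the chain}

\begin{proposition}\label{gram}
If $q=0$, the classes $z_j$ have the same Gram matrix as the basis
\[
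\ve_1-\ve_2,\ \dots,\ \ve_{2p-1}-\ve_{2p},\ \ve_{2p}+\ve_1
\]
of $D_{2p}$, where the $\ve_j$ are orthogonal and $\ve_j^2=-1$. If $p=q=1$, then $z_1^2=-2$ and $z_2=0$.
\end{proposition}

\begin{proof}
As $\Omega$ does not vanish on $Z_j$, no tangent plane of $Z_j$ is complex. So multiplication by $i$ identifies the tangent and normal bundles of $Z_j$, reversing orientation, and $z_j^2=-\chi(Z_j)$. If $p=q=1$, then $Z_1$ is a sphere and $Z_2$ is a torus. Thus $z_2^2=0$, and $z_2=0$ because $\La$ is definite.

If $q=0$, all $Z_j$ are spheres. They meet only at the nodes over the common ends of consecutive arcs, as the planes $\zeta'=\pm\bar\zeta$. If both planes are oriented by the coordinate $\zeta$, their intersection index is the degree of $\zeta\mapsto2\bar\zeta$, which is $-1$. But $d\zeta'\wedge d\zeta$ restricts to them as $\pm d\bar\zeta\wedge d\zeta$, with opposite signs. So the index is $+1$ where the fiber orientations over the two arcs agree, and $-1$ where $I_{2p}$ ends and $I_1$ begins. This is the stated Gram matrix; for $p=1$ the two indices add up to $z_1\cdot z_2=0$.
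\end{proof}

\subsection{Intersections with real lines}

\begin{proposition}\label{formula}
For every $v\in\La$ we have $L_v\cdot Z_j=w_j(s)$, where $s$ is the real locus of $L_v$.
\end{proposition}

\begin{proof}
Over the interior of $I_j$, define a section $h$ of $X^0$ by
\[
h=s-\vk_i(s)e_1-e_3\quad(j=2i-1),\qquad h=2(s-r)\quad(j\text{ even}).
\]
In both cases $\theta\circ h$ tends to $\frac12$ at the ends of $I_j$ and has degree $w_j(s)$. For odd $j$ this is because $\theta(e_3)=\frac12$, while $s-\vk_i(s)e_1$ is a section of $X^0$ over the closed arc whose double is $2s$. For even $j$ it is because $\theta(2r)$ goes from $\frac12$ to $\frac12$ within $[0,\frac12]$.

The line $L_v$ avoids the nodes, and its points over $I_j$ are real. It meets $Z_j$ exactly over the zeros of $h$. Indeed, for odd $j$ the real points of $Z_j$ are $e_3$ and $e_2=e_1+e_3$. For even $j$, the point $s-r$ lies in $X'_\R$ if and only if $2(s-r)=0$.

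After a small smooth perturbation of $L_v$, kept real over $\PP^1_\R$, we may assume that the zeros of $h$ are simple and lie in nonsingular fibers. Near an intersection point take holomorphic coordinates $t=t_1+it_2$ and $u=u_1+iu_2$, real on $X_\R$, with $du=\omega$ on the fibers. Then $Z_j$ has equations $t_2=0$, $u_1=\varphi(t_1)$, and it is oriented by $i\Omega=du_2\wedge dt_1$. The section $s$ has an equation $u_1=\psi(t_1)$. The intersection index is the sign of the frame
\[
\partial_{u_2},\quad\partial_{t_1}+\varphi'\partial_{u_1},\quad
\partial_{t_1}+\psi'\partial_{u_1},\quad\partial_{t_2}+(\text{a vertical vector}),
\]
which is the sign of $\psi'-\varphi'$. This is the direction in which $\theta\circ h$ passes through $0$. By $(*)$, the other zeros of $\theta\circ h$ contribute nothing to its degree. Hence the indices add up to $w_j(s)$.
\end{proof}

In particular $L\cdot Z_j=0$, so $v\cdot z_j=(L_v-L)\cdot Z_j=w_j(\Phi(v))$. Together with Proposition \ref{gram}, this proves Theorem \ref{key}.\qed

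\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Preparation}
The groups $\Mod^s(X_\R)$ were found in Section \ref{mod}. Theorem \ref{key} describes $\Phi$ modulo torsion, and the torsion is detected by parity.

\begin{lemma}\label{parity}
The residue $v^2\bmod4$ depends only on $\Phi(v)$. In particular, $\Phi(v)\ne0$ if $v^2\equiv2\bmod4$.
\end{lemma}

\begin{proof}
Modulo $2$, the intersection index of two real curves equals that of their real loci. The real locus of $L_v$ has class $\Phi(v)_*[L_\R]$. Now apply \eqref{height}.
\end{proof}

\subsection{Case-by-case proof}\label{cases}
It suffices to find the subgroup $\im\Phi$, since $\Ker\Phi$ is free and its rank is the difference of the ranks of $\La$ and $\im\Phi$.

\smallskip
{\it The case $X_\R=\K\#p\T^2$, $1\le p\le4$.}
Let $R\cong D_{2p}$ be the span of the $z_j$, and let $S$ be its orthogonal complement in $\La$. By Theorem \ref{key}, the map $w\Phi:\La\to\Z^{2p}$ has kernel $S$, and on $R$ it is given by the Gram matrix. So in the chain
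\[
w\Phi(R)\subset w\Phi(\La)\subset W\subset\Z^{2p}
\]
the first group has index $\det R=4$ in $\Z^{2p}$, while $W$ has index $2$.

If the first two groups were equal, we would have $\La=R\oplus S$, and $R$ would be a sum of irreducible components of the root lattice $\La$. This is false for $\La=E_8,E_7,D_6,D_4\oplus A_1$ and $R=D_8,D_6,D_4,2A_1$ respectively. Hence
\begin{equation}\label{index}
w\Phi(\La)=W,\qquad[\La:R\oplus S]=2 .
\end{equation}

If $p=4$, then $S=0$. So $\Phi$ is injective, and by \eqref{sequence} its image is a complement to $\{0,\delta\}$.

If $p\le3$, then $S$ has rank $4-p$, and \eqref{index} gives $\det S=\det\La=2^{4-p}$. If all squares in $S$ were divisible by $4$, halving the form would give an even unimodular definite lattice of rank $1$, $2$ or $3$. The rank of such a lattice must be divisible by $8$. So some $v\in S$ has $v^2\equiv2\bmod4$. By Lemma \ref{parity} we have $\Phi(v)=\delta$, and $\Phi$ is onto.

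\smallskip
{\it The case $X_\R=\K\#\T^2\sqcup\Sp^2$.}
Since $z_2=0$, the image lies in the subgroup $\{w_2=0\}\cong\Z\oplus\Z/2$ of $G$, the quotient by which is $\Z$. In $\La=D_4$ there is a root having product $1$ with $z_1$, and a root orthogonal to $z_1$. The image of the first has $w_1=1$, and the image of the second is $\delta$ by Lemma \ref{parity}. Hence $\im\Phi=\{w_2=0\}$.

\smallskip
{\it The cases without handles.}
By Lemma \ref{parity}, every root has a nonzero image. This settles $\K\sqcup q\Sp^2$, where the target is $\Z/2$ and $\La=(4-q)A_1$. For $\K\sqcup\K$, take roots $v,v'\in D_4$ such that $v-v'$ is a root. Then $\Phi(v)$ and $\Phi(v')$ are nonzero and distinct, so they generate $(\Z/2)^2$.

This completes the proof of Theorem \ref{main}.\qed

\subsection{Addendum: equations for the kernel and the image}
The proof also identifies the subgroups themselves; compare \cite[Sections 6.2 and 6.3]{FK}.

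\begin{proposition}
If $X_\R\ne\K\sqcup\K$, then $\Ker\Phi$ consists of the $v\in\La$ that are orthogonal to all $z_j$ (if any) and satisfy $v^2\equiv0\bmod4$. If $X_\R=\K\sqcup\K$, then $\Ker\Phi=\{v:v\cdot\La\subset2\Z\}$.
\end{proposition}

\begin{proof}
In the first case, the orthogonal complement of the $z_j$ contains $\Ker\Phi$ and is mapped to a group of order two. We saw that it either is zero or contains a vector with $v^2\equiv2\bmod4$, so Lemma \ref{parity} gives the claim. In the second case, if $\Phi(v)=0$, the same lemma gives $2v\cdot v'=(v+v')^2-v^2-v'^2\equiv0\bmod4$ for all $v'$. Thus one subgroup contains the other, and both have index $4$ in $D_4$.
\end{proof}

The only image not yet specified as a subgroup is that for $p=4$.

\begin{proposition}
If $X_\R=\K\#4\T^2$, then for a suitable choice of the first handle, $\im\Phi$ is the kernel of the character
\[
\chi=\tfrac12(w_2+w_4+w_6+w_8)+w_3+w_7+\vk_2+\vk_3+\vk_4\ \bmod2 .
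\]
\end{proposition}

\begin{proof}
By \eqref{height}, the real locus $s$ of $L_{z_j}$ misses $L$. So by $(*)$, over an arc where $s$ lies in $X^0$, the function $\theta\circ s$ lifts to $[0,1]$. On the other hand $w_j(s)=-2$. For $j=2i-1$ this excludes $\vk_i(s)=0$. For $j=2i$ it forces the lift to run from $1$ to $0$. This excludes $\vk_i(s)=1$, which would make the lift start at $\frac12$. The congruences defining $G$ now show that $\vk_k(\Phi(z_j))=1$ exactly when $j=2k-1$.

Let $\chi'$ be obtained from $\chi$ by replacing $w_3+w_7$ with $w_1+w_5$. By the above and Proposition \ref{gram}, both characters vanish on $\Phi(R)$, which has index $4$ in $G$. Both equal $1$ on $\delta$. Since $\im\Phi$ has index $2$, contains $\Phi(R)$ and misses $\delta$, it is $\Ker\chi$ or $\Ker\chi'$. The former contains the twist in $I_1$; the latter does not, but contains the twist in $I_3$. So we can start the numbering at a handle whose twist lies in $\im\Phi$, and then $\im\Phi=\Ker\chi$.
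\end{proof}

\section{Proof of Theorems \ref{action} and \ref{tritangents}}\label{applications}

\subsection{Proof of Theorem \ref{action}}\label{H1}
Let $o_i=Z_{2i-1}\cap X_\R$ be the oval swept out by $e_2$ and $e_3$, oriented so that $t$ increases along $e_2$. Orient $a_i$ and $b_i$ by $\omega$, and sections by the base. Then $a_i+b_i=F_\R$ in homology.

Write $g=T_s$, decompose $s$ as in \eqref{split}, and put $\mu_i=w_{2i-1}(s)$. By \eqref{multitwist}, the map $T_{s^0}$ fixes $b_i$ and acts by
\[
o_i\mapsto o_i+\mu_i(b_i-a_i)=o_i+2\mu_ib_i+\mu_iF_\R,\qquad
L_\R\mapsto L_\R-\textstyle\sum_i\mu_ib_i\ \bmod F_\R .
\]
The map $T_{d_i}$ sends $b_i$ to $a_i=F_\R-b_i$. It interchanges the two arcs of $o_i$, so it sends $o_i$ to $-o_i$, and it fixes the other $b_k$ and $o_k$. The cycle $d_i-L_\R$ lies near the $i$-th handle, misses $o_i$, and crosses $b_i$ once in the same direction as $o_i$. So it equals $o_i$ modulo $F_\R$. Composing these maps gives the stated formulas, with $m_i=-(-1)^{\vk_i}\mu_i$.

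If $p\ge1$, the coefficient $m_1=\pm v\cdot z_1$ of $L_v$ is unbounded. Without handles, the number of classes is $|\im\Phi|$ by Proposition \ref{nohandles}.\qed

\subsection{Proof of Theorem \ref{tritangents}}
The sextic is the curve $y=0$. For a root $v$, the line $L_v$ misses $L$ and is given by binary forms $x(t),y(t)$ of degrees $2$ and $3$. The tangency points are the zeros of $y(t)$. Ovals other than the $o_i$ lie on spheres of $X_\R$, which no line meets. So without handles all tritangents have type $T_0$, and their number is half the number of roots.

Let $p\ge1$. By Proposition \ref{formula} and its proof, $v\cdot z_{2i-1}$ counts the crossings of $L_v$ with $o_i$ according to their direction. Hence $\tau$ is the number of odd products $v\cdot z_{2i-1}$. All crossings with $o_i$ lie on one of its two arcs, along which $\omega=dy/P_t'(x)$ and $P_t'(x)$ has constant sign. So two crossings have the same direction if and only if $y'(t)$ has the same sign at both, that is, if and only if the third zero of $y$ lies between them. Thus type $T_0^*$ means that $v\cdot z_{2i-1}=\pm2$ for some $i$, or equivalently $v=\pm z_{2i-1}$.

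If $p=q=1$, it remains to note that $D_4$ has, besides $\pm z_1$, three pairs of roots orthogonal to $z_1$ and eight pairs having odd product with it.

Let $q=0$. The lattice $S$ of Section \ref{cases} contains $4-p$ orthogonal roots $\eta_k$. For $p=3$ this follows from $\det S=2$. For $p=2$, a root subsystem $D_4\subset D_6$ involves only four of the six coordinates. For $p=1$, any two orthogonal roots of $D_4\oplus A_1$ are among five pairwise orthogonal ones. Comparing determinants, we see that the $\eta_k$ span $S$.

Use the coordinates of Proposition \ref{gram}, so that $z_{2i-1}=\ve_{2i-1}-\ve_{2i}$. The roots of $R\oplus S$ give $p$ pairs $\pm z_{2i-1}$ of type $T_0^*$, four pairs $\pm(\ve_{2i-1}+\ve_{2i})$ and $\pm\eta_k$ of type $T_0$, and $8\binom p2$ remaining pairs of type $T_2$.

For $v=\sum\alpha_j\ve_j+\sum\beta_k\eta_k$ we have $\sum_jv\cdot z_j=-2\alpha_1$, so the condition defining $W$ reads $\tau\equiv2\alpha_1\bmod2$. By \eqref{index}, the other coset of $R\oplus S$ therefore projects onto the set of all $\alpha\in(\frac12+\Z)^{2p}$ with $\tau$ odd. Since $v^2$ is even, all $\beta_k$ lie in $\frac12+\Z$ on this coset. Its roots are the vectors with all coordinates $\pm\frac12$. For each prescribed odd set of indices $i$ with $\alpha_{2i-1}\ne\alpha_{2i}$ there are $2^p\cdot2^{4-p}=16$ of them. This gives $8\binom p\tau$ pairs for $\tau=1,3$.\qed

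\section{Concluding remarks}

\subsection{The three exceptional surfaces}
The proof shows two different reasons why $\Phi$ can fail to be onto. For $\K\#4\T^2$ and $\K\sqcup4\Sp^2$, no nonzero vector of $\La$ is orthogonal to the chain (which is empty in the second case), so the element of order two is missed. For $\K\#\T^2\sqcup\Sp^2$, the spherical component turns one member of the chain into a torus. Its class in $\La$ vanishes, and so does the winding number of every real line over the gap.

\subsection{What is not treated here}
We have not revisited the detailed isotopy codes of tritangents in \cite[Section 4]{FK}, nor the theorem on vanishing classes \cite[Theorem 1.3.2]{FK}. Neither is needed for the results above.

\end{document}
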